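\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}
\title{A Short Proof That Generalized Spatially-Coupled Parallel Concatenated Codes Achieve Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given for the theorem of Qiu, Wu, Yuan, and Graell i Amat on generalized spatially-coupled parallel concatenated codes (GSC-PCCs). The theorem states that, for rate $R$, repetition factor $q\geq2$, and 2-state component codes, the belief propagation threshold on the binary erasure channel is at least $(1-R)\bigl(1-\frac{R}{R+q}\bigr)$. No threshold saturation theorem is invoked and no potential threshold is computed. Instead, we exchange the order of one double sum, read its two sides as Riemann sums, and apply the arithmetic-geometric mean and Bernoulli inequalities. The original bound was stated in the limit of infinite coupling memory. The new proof gives it for every coupling length once the memory satisfies $m+1\geq12(2q-1)^2$. A separate rank argument extends the bound to a broad class of recursive component codes, for which capacity achievement had been conjectured.
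\end{abstract}

\section{Introduction}
Spatial coupling originated in the convolutional low-density parity-check codes of \cite{FZ}. On the binary erasure channel (BEC), it raises the belief propagation (BP) threshold of a regular ensemble to the maximum-a-posteriori threshold, an effect called threshold saturation \cite{KRU11}. In \cite{MLG}, the authors coupled turbo-like codes and established the same effect for them. In \cite{QWYG}, Qiu \emph{et al.} added repetition of the information bits and obtained generalized spatially-coupled parallel concatenated codes (GSC-PCCs). Their main result \cite[Theorem 2]{QWYG} bounds the multiplicative gap to capacity by $R/(R+q)$ for 2-state component codes, where $R$ is the rate and $q\geq2$ is the repetition factor. They also conjectured that capacity is achieved with other component codes. A recent overview is given in \cite{Survey}.

The proof in \cite{QWYG}, which is the only one we know of, has two parts. The first applies the saturation theorem of Yedla \emph{et al.} \cite{YJNP12}, see also \cite{YJNP14}. That theorem is proven by constructing a potential for the whole chain, bounding its Hessian, and expanding it to second order along a shift of the chain. The second part evaluates the potential threshold. It solves a quadratic equation for the erasure probability, minimizes the positive root over the decoder state, and estimates the resulting radical. This leaves an inequality in $q$, which is settled by locating a stationary point of a transcendental function near $q=2.91$.

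Other routes to saturation are available. In \cite{KRU15}, the authors integrated along a spatial fixed point to relate it to the area between two monotone transfer curves. They worked in the continuum and then passed to discrete chains. More recently, Kasai \cite[Sec.~3.1]{Kasai} derived an exact continuum identity of this kind by moving the averaging operator across an inner product. Our identity \eqref{eq:swap} is a discrete counterpart of that step, and it also expresses the vanishing of the first-order term in the shift argument of \cite{YJNP12}. The comparison with a one-sided monotone chain goes back to \cite{KRU11}. We claim no novelty for these ideas or for the saturation criterion itself.

The contributions of this paper are the following.
\begin{itemize}
\item We prove the required saturation statement directly on the discrete chain (Theorem~\ref{th:sat}). Both sides of \eqref{eq:swap} are Riemann sums of monotone functions, so no coupled potential, Hessian bound, or continuum limit is needed.
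\item We replace the evaluation of the potential threshold by one chain of elementary inequalities. This proves \cite[Theorem 2]{QWYG} for all $q\geq2$ and all rates, with an explicit coupling memory that depends only on $q$ (Theorem~\ref{th:cap}). The entire proof consists of Lemma~\ref{lem:acc}, Theorem~\ref{th:sat}, and Appendix~\ref{app:cap}. It starts from the density evolution (DE) equations and quotes no other result.
\item As a supplement, we show that the same bound holds for a broad class of recursive component codes, including all those considered in \cite{QWYG} (Corollary~\ref{cor:all}).
\end{itemize}

\section{Generalized Spatially-Coupled Parallel Concatenated Codes}
In this section, we recall the ensemble of \cite[Theorem 2]{QWYG}, in which every information bit is repeated ($\lambda=1/q$ in the notation of that paper). Let $L$ be the coupling length and $m$ the coupling memory. Throughout, we write
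\begin{equation}
w\triangleq m+1,\qquad n\triangleq 2q-1 .
\end{equation}

There are $K$ information bits at each time $t=1,\ldots,L$, and the blocks at all other times are known to be zero. Each bit is copied $q$ times into an upper branch and $q$ times into a lower branch. In each branch, the $qK$ copies from time $t$ are divided at random into $w$ equal parts, which go to the encoders at times $t,\ldots,t+m$. Every encoder interleaves its $qK$ inputs at random and applies the same rate-$1/2$ systematic convolutional code.

Each information bit is transmitted once, along with a random fraction $\rho\in(0,1]$ of the parity bits. The design rate is thus $L/(L+2q\rho(L+m))$. Its limit as $L\to\infty$ is called the rate $R$ of the ensemble, so that
\begin{equation}\label{eq:rho}
\rho=\frac{1-R}{2qR},\qquad \frac{1}{2q+1}\leq R<1 .
\end{equation}
BP decoding runs the Bahl--Cocke--Jelinek--Raviv (BCJR) algorithm on all trellises in parallel and passes extrinsic messages among the $2q$ copies of each bit.

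\section{Density Evolution Analysis on the BEC}
In this section, we state the DE equations and derive the transfer function of the 2-state code.

\subsection{Density Evolution}
Let $\epsilon\in(0,1)$ be the channel erasure probability, and define
\begin{equation}\label{eq:eta}
\eta\triangleq\rho(1-\epsilon),\qquad c\triangleq\frac{1-\eta}{\eta}>0 .
\end{equation}
Thus $\eta$ is the probability that a parity bit is neither punctured nor erased. Suppose that the information bits of one trellis are erased independently with probability $p$. The transfer function $f(p)$ is their average extrinsic erasure probability after BCJR decoding, in the limit of a long trellis.

Let $x_t^{(\ell)}$ be the erasure probability of a message arriving at an information bit of time $t$ after $\ell$ iterations. A bit sends an erasure when its channel value and its $n$ other incoming messages are all erased. With $g(x)\triangleq\epsilon x^{n}$, the DE recursion of \cite[Sec.~IV-A]{QWYG} reads
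\begin{equation}\label{eq:de}
z_s^{(\ell)}=\frac1w\sum_{k=0}^{m}g\bigl(x_{s-k}^{(\ell)}\bigr)\quad(s\in\mathbb Z),
\qquad
x_t^{(\ell+1)}=\frac1w\sum_{j=0}^{m}f\bigl(z_{t+j}^{(\ell)}\bigr)\quad(1\leq t\leq L).
\end{equation}
Here $x_t^{(0)}=1$ for $1\leq t\leq L$, while $x_t^{(\ell)}=0$ for all other $t$ and all $\ell$. We say that DE \emph{succeeds} if $x_t^{(\ell)}\to0$ as $\ell\to\infty$ for every $t$, and that it \emph{fails} otherwise. As in \cite{QWYG}, the BP threshold is the supremum of the values of $\epsilon$ for which DE succeeds.

\subsection{Transfer Function of the 2-State Code}
The code with octal generator $(1,1/3)$ is the accumulator, whose inputs $u_i$ and parity bits $v_i$ satisfy $v_i=v_{i-1}+u_i$. Its transfer function is well known \cite{KSW,AKB}, and we include the derivation for completeness.

\begin{lemma}\label{lem:acc}
For the $(1,1/3)$ code, $f(p)=1-(1+cp)^{-2}$. Hence
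\begin{equation}\label{eq:area}
\int_0^z f(p)\,dp=\frac{cz^2}{1+cz},\qquad 0\leq z\leq1 .
\end{equation}
\end{lemma}
\begin{IEEEproof}
The forward pass knows $v_i$ exactly when $v_i$ is received or both $v_{i-1}$ and $u_i$ are known. The limiting probability $\sigma$ of this event satisfies $\sigma=\eta+(1-\eta)(1-p)\sigma$, so $\sigma=1/(1+cp)$. The backward pass obeys the same recursion, because $v_i=v_{i+1}+u_{i+1}$. The bit $u_i=v_{i-1}+v_i$ is recovered extrinsically exactly when the forward pass knows $v_{i-1}$ and the backward pass knows $v_i$. These two events involve disjoint observations, so $f(p)=1-\sigma^2$.
\end{IEEEproof}

\section{Threshold Saturation and Capacity Achievement}
In this section, we first show that DE can fail only if the area under $f$ is large. We then combine this with \eqref{eq:area} to obtain the main theorem. Finally, we consider other component codes.

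\subsection{Threshold Saturation}
\begin{theorem}\label{th:sat}
Let $f:[0,1]\to[0,1]$ be continuous and nondecreasing. If DE fails for some $L$, then there is an $x\in(0,1]$ such that, with $z=\epsilon x^n$,
\begin{equation}\label{eq:sat}
\left(\frac{n}{n+1}-\frac1w\right)xz\leq\int_0^z f(p)\,dp .
\end{equation}
\end{theorem}
\begin{IEEEproof}
Run \eqref{eq:de} with $L=\infty$. The update preserves pointwise order and maps nondecreasing sequences to nondecreasing sequences. By induction on $\ell$, the iterates dominate those for any finite $L$, are nonincreasing in $\ell$, and are nondecreasing in $t$. They therefore converge to a fixed point $(x_t,z_t)$ that is nondecreasing in $t$ and vanishes for $t\leq0$. Since DE fails, $x\triangleq\lim_{t\to\infty}x_t$ is positive. Letting $t\to\infty$ in the fixed point equations gives $z_t\to z=g(x)$ and $x=f(z)$.

Write $g_t=g(x_t)$, and let $\Delta a_t=a_t-a_{t-1}$ for any sequence $(a_t)$. Then $\Delta z_s=\frac1w\sum_{j=0}^m\Delta g_{s-j}$, and $\Delta g_t=0$ for $t\leq0$. Exchanging two sums of nonnegative terms, we get
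\begin{equation}\label{eq:swap}
\sum_{t\geq1}x_t\,\Delta g_t
=\frac1w\sum_{t\geq1}\sum_{j=0}^m f(z_{t+j})\,\Delta g_t
=\sum_{s\geq1}f(z_s)\,\Delta z_s .
\end{equation}
The left side is an upper Riemann sum, so
\begin{equation*}
\sum_{t\geq1}x_t\,\Delta g_t\geq\int_0^x\xi\,dg(\xi)=\frac{n}{n+1}\,xz .
\end{equation*}
The right side is a Riemann sum with steps $\Delta z_s=(g_s-g_{s-w})/w\leq z/w$, so
\begin{align*}
\sum_{s\geq1}f(z_s)\,\Delta z_s
&\leq\sum_{s\geq1}f(z_{s-1})\,\Delta z_s+\frac zw\sum_{s\geq1}\bigl(f(z_s)-f(z_{s-1})\bigr)\\
&\leq\int_0^z f(p)\,dp+\frac{xz}{w}.
\end{align*}
Comparing the two bounds gives \eqref{eq:sat}.
\end{IEEEproof}

\subsection{Achieving Capacity}
We can now state the main result.

\begin{theorem}\label{th:cap}
Let $q\geq2$, $\frac1{2q+1}\leq R<1$, and $m+1\geq12(2q-1)^2$. For every coupling length $L$, the BP threshold of the GSC-PCC ensemble with $(1,1/3)$ component codes is at least
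\begin{equation}\label{eq:bound}
\epsilon^*\triangleq(1-R)\left(1-\frac{R}{R+q}\right).
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:cap}.
\end{IEEEproof}

Theorem~\ref{th:cap} contains \cite[Theorem 2]{QWYG}, which asserts the same bound as $L,m\to\infty$ with $L\gg m$. Since $\epsilon^*\to1-R$ as $q\to\infty$, it also gives \cite[Corollary 1]{QWYG}.

\begin{corollary}\label{cor:cap}
Fix $R\in(0,1)$ and let $q\to\infty$, with $m+1\geq12(2q-1)^2$ and $L/m\to\infty$. Then the design rate tends to $R$ and the BP threshold tends to the Shannon limit $1-R$.
\end{corollary}

\begin{remark}
The ratio $\epsilon/\eta$ explains the size of the gap. By \eqref{eq:rho} and \eqref{eq:eta}, the Shannon limit is the point $\epsilon/\eta=2q$. Appendix~\ref{app:cap} shows that failure of DE forces $\epsilon/\eta>2q-\frac43$.
\end{remark}

\subsection{Other Component Codes}
This subsection is not needed for Theorem~\ref{th:cap}. Apart from continuity and monotonicity, the proof of that theorem uses only an upper bound on the area under $f$. The next result shows that this area is largest for the accumulator.

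\begin{proposition}\label{prop:area}
Let the component code have generator $(1,N(D)/Q(D))$, where $N\neq Q$ are binary polynomials with $N(0)=Q(0)=1$ and $\deg N\leq\deg Q$. Then
\begin{equation}\label{eq:areaall}
\int_0^z f(p)\,dp\leq\frac{cz^2}{1+cz},\qquad 0\leq z\leq1 .
\end{equation}
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:area}.
\end{IEEEproof}

The transfer function of a BCJR decoder on the BEC is continuous and nondecreasing in $p$ \cite[Lemmas 1 and 2]{MLG}. Thus Appendix~\ref{app:cap} applies with \eqref{eq:areaall} in place of \eqref{eq:area}.

\begin{corollary}\label{cor:all}
Theorem~\ref{th:cap} and Corollary~\ref{cor:cap} hold for every component code in Proposition~\ref{prop:area}. In particular, they hold for the codes $(1,5/7)$ and $(1,15/13)$.
\end{corollary}

\begin{remark}
Comparing component codes through these areas is the idea behind \cite[Proposition 1]{QWYG}, which assumes that the two transfer functions cross only once. Proposition~\ref{prop:area} needs no such assumption, and Corollary~\ref{cor:all} confirms the conjecture of \cite{QWYG} for the stated class. Some restriction is necessary: if the impulse response has finite weight $k$, then $f\geq(1-\eta)^k>0$ and DE always fails. We make no claim for recursive encoders outside the stated class.
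\end{remark}

\section{Conclusions}
We derived the threshold bound for GSC-PCCs from the DE equations by one exchange of summation and elementary estimates. The proof shows that a coupling memory quadratic in the repetition factor suffices at every rate and coupling length. It depends on the component code through a single area bound, which also holds for the usual recursive encoders with more than two states.

\appendices
\section{Proof of Theorem \ref{th:cap}}\label{app:cap}
Let $0<\epsilon\leq\epsilon^*$, which means that $\frac{\epsilon}{1-\epsilon}\leq\frac{1-R}{R}\cdot\frac{q}{q+1}$. By \eqref{eq:rho}, \eqref{eq:eta}, and $q\geq2$,
\begin{equation}\label{eq:upper}
c\epsilon<\frac{\epsilon}{\eta}=\frac{2qR}{1-R}\cdot\frac{\epsilon}{1-\epsilon}
\leq\frac{2q^2}{q+1}=n-1+\frac{2}{q+1}\leq n-\frac13 .
\end{equation}

Suppose that DE fails, and take $x$ and $z=\epsilon x^n$ from Theorem~\ref{th:sat}. Put $y=cz>0$ and $\theta=\frac{n}{n+1}-\frac1w>0$. Then \eqref{eq:sat} and \eqref{eq:area} give $\theta x\leq y/(1+y)$. Hence
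\begin{align}
c\epsilon=\frac{y}{x^n}
\geq\theta^n\,\frac{(1+y)^n}{y^{n-1}}
&\overset{(a)}{\geq}(n-1)\left(\frac{n\theta}{n-1}\right)^{n}\nonumber\\
&\overset{(b)}{\geq}n^2\theta-(n-1)^2
=n-\frac1{n+1}-\frac{n^2}{w}.\label{eq:lower}
\end{align}
Here $(a)$ is the arithmetic-geometric mean inequality for the $n$ numbers $1,\frac{y}{n-1},\ldots,\frac{y}{n-1}$, and $(b)$ is Bernoulli's inequality $a^n\geq na-(n-1)$ for $a\geq0$. Since $n\geq3$ and $w\geq12n^2$, the last expression in \eqref{eq:lower} is at least $n-\frac14-\frac1{12}=n-\frac13$. This contradicts \eqref{eq:upper}, so DE succeeds.\hfill$\blacksquare$

\section{Proof of Proposition \ref{prop:area}}\label{app:area}
Consider a trellis of length $M$ that starts in the zero state. Let $\mathcal E$ be the set of erased information positions and $\mathcal P$ the set of received parity positions. They contain each of $1,\ldots,M$ independently, with probabilities $p$ and $\eta$, respectively. Let $T$ be the linear map that sends an input supported on $\mathcal E$ to its parity bits on $\mathcal P$, and let $\kappa(p)=\mathbb E[\dim\ker T]$. Terminating the trellis would only shrink this kernel.

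Adding $i$ to $\mathcal E$ raises $\dim\ker T$ by one if the other observations do not determine $u_i$, and leaves it unchanged otherwise. Hence $\kappa'(p)$ is the sum of the $M$ extrinsic erasure probabilities, which is the area theorem of \cite{AKB}. Since $\kappa(0)=0$, bounded convergence gives
\begin{equation}\label{eq:kappa}
\int_0^z f(p)\,dp=\lim_{M\to\infty}\frac{\kappa(z)}{M}.
\end{equation}

Call a position $i$ \emph{silent} if some input has its first one at $i$, has all further ones in $\mathcal E$, and produces zero parity on $\mathcal P\cap(i,M]$. This event depends only on the parts of $\mathcal E$ and $\mathcal P$ after $i$. Let $b$ be the expected number of silent positions. We relate both the kernel and the rank of $T$ to $b$.

\emph{Kernel.} The dimension of a binary subspace is the number of positions that occur as the first one of a vector in it. The impulse response $h_0,h_1,\ldots$ of $N/Q$ has $h_0=1$, so for $\ker T$ these are exactly the silent positions in $\mathcal E\setminus\mathcal P$. Therefore
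\begin{equation}\label{eq:ker}
\kappa(p)=p(1-\eta)\,b .
\end{equation}

\emph{Rank.} Let $\nu=\deg Q\geq1$, and let $\mathcal S$ be the shift-invariant space of two-sided binary sequences $\pi$ with $\sum_{k=0}^{\nu}Q_k\pi_{j-k}=0$ for all $j$. As $Q_0=Q_\nu=1$, any $\nu$ consecutive entries can be chosen freely and determine the sequence. Thus $\dim\mathcal S=\nu$. Since $\deg N\leq\nu$, the tail $h_1,h_2,\ldots$ obeys this recurrence, so some $\pi\in\mathcal S$ has $\pi_k=h_k$ for all $k\geq1$. This $\pi$ is nonzero because $N\neq Q$. Hence there is a least $r\geq0$ with $\pi_{-r}=1$, and $r<\nu$.

Let $i>r$ be silent with $i-r\in\mathcal P$. Take an input that witnesses the silence of $i$, delete its one at $i$, and add $(\pi_{j-i})_j$ to the resulting parity sequence. At positions $j>i$ the two changes cancel, and at positions $j\leq i$ the result is $\pi_{j-i}$. Restricting to $\mathcal P$ gives a vector of $\operatorname{im}T+\mathcal S|_{\mathcal P}$ whose last one is at $i-r$. The vectors obtained from different $i$ are therefore linearly independent. Since the event $i-r\in\mathcal P$ is independent of the silence of $i$,
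\begin{equation}\label{eq:rank}
\mathbb E[\operatorname{rank}T]\geq\eta(b-r)-\nu\geq\eta b-2\nu .
\end{equation}

By rank and nullity, the left sides of \eqref{eq:ker} and \eqref{eq:rank} add up to $pM$. Thus $\bigl(\eta+p(1-\eta)\bigr)b\leq pM+2\nu$, and \eqref{eq:ker} yields
\begin{equation*}
\kappa(p)\leq\frac{cp}{1+cp}\,(pM+2\nu).
\end{equation*}
Setting $p=z$ and using \eqref{eq:kappa} proves \eqref{eq:areaall}.\hfill$\blacksquare$

\end{document}
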